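\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\H{{\mathcal H}}
\def\J{{\mathcal J}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\Om{\Omega}
\def\<{\langle}
\def\>{\rangle}
\def\cyl{{\widetilde M}}
\def\Re{\mathrm{Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Null planes in interacting conformal field theory\\ carry no local observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a conformal Haag-Kastler net in $d\ge3$ dimensions with a stress-energy
tensor. We prove that, if the net has a twist gap, every operator localized in a compact
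subset of a null plane is a multiple of the identity. Here a twist gap means that only
finitely many multiplets have twist at most $d-2$, and that among them only the
stress-energy tensor has spin larger than one.
\end{abstract}

\section{Introduction}
A free field can be restricted to a null plane, and the restriction generates large von
Neumann algebras \cite{SS72, Driessler77, MTW22}. Algebras of this kind are the starting
point of lightfront holography \cite{Schroer02} and of Wall's proof of the generalized
second law \cite{Wall12}. In two dimensions the chiral stress-energy tensor supplies them
in every conformal theory. In higher dimensions, interaction is expected to remove them
completely \cite[Section 5.2]{Wall12}, \cite[Section 5]{BCFM15}, \cite{CTT17}. Bousso,
Casini, Fisher and Maldacena explain in this way why the relative entropy vanishes on a
null surface. Here we prove this expectation for compact subsets of a null plane: in a
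conformal net in $d\ge3$ dimensions with a stress-energy tensor and a twist gap, an
operator which belongs to the algebra of every neighborhood of such a set is a scalar
(Theorem \ref{th:main}).

The question of restricting fields to null planes goes back to Schlieder and Seiler
\cite{SS72}. The argument for conformal theories in \cite{Wall12, BCFM15} is that the
two-point function of a local field smeared over the plane diverges, unless the field is
free. This does not decide the problem, because a local algebra has many elements which
are not smeared fields. For example, in the even part of the free scalar theory no local
field passes this test, and still $\cos\varphi(f)$, with $f$ supported on the plane, is a
nontrivial observable localized there. On the operator-algebraic side, Driessler
\cite{Driessler77} studied the structure of null plane algebras, and there are non-local
chiral models without observables in bounded intervals \cite{LS21}. We know of no earlier
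theorem which excludes arbitrary bounded operators on a null plane in an interacting
theory in $d\ge3$.

The twist gap is essentially the notion of interaction used in \cite[Section 2]{BCFM15}. It
is a condition on the representation of the conformal group alone. It allows scalars of
low dimension and conserved currents of spin one, and the critical Ising model in three
dimensions is expected to satisfy it. We assume neither that the net is generated by
Wightman fields, nor any energy bound. Two limitations should be stated at once. No
interacting net in $d\ge3$ has been constructed, so the theorem is a structural one. And
we do not treat the slab of infinite transverse extent, which is the region used in
\cite{BCFM15}.

Our method has a parallel in Tanimoto's proof that massless particles in a conformal net are free
\cite{Tanimoto14}. There a local operator is sent to null infinity in a prescribed
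direction, as in Buchholz's scattering theory \cite{Buchholz77}. Conformal covariance, the
Bisognano-Wichmann property and Takesaki's theorem then turn the limit into a statement on
local algebras. That setting suggests viewing a null plane as null infinity, and our limit then takes a similar form. As
there are no massless particles to extract, we take limits of quadratic expressions, in
the spirit of Araki and Haag \cite{AH67}. Out of a hypothetical observable on the plane we
build a family of detectors. They turn out to collect a fixed fraction of the lightlike
momentum of any state. The twist gap forces them to collect it at lower and lower
frequencies, and this is impossible in a state which is itself created on the plane.

The sum rule which we need is a version for bounded operators of the one by Hartman, Kundu
and Tajdini \cite{HKT17} (see also \cite{CaronHuot17}), and the positivity of the energy
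flux which follows from it is their averaged null energy condition. The main difficulty is
that an operator on the plane cannot be smoothed transversally to the plane, so that no
light-cone expansion is available in the states it creates. We overcome this by a
bound on the detectors which is uniform in the limit. It is modelled on Buchholz's
estimate for energy-decreasing operators \cite{Buchholz90}, but its proof is by modular
theory.

In Section \ref{preliminaries} we fix the framework and derive the sum rule. Section
\ref{coupled} contains the central argument, which excludes observables on the plane that
couple to the stress-energy tensor. In Section \ref{general} we show that some observable
must couple, if there is any at all. Section \ref{open} lists what remains to be done.

\section{Preliminaries}\label{preliminaries}
\subsection{Conformal nets and null planes}
\subsubsection{Geometry}
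Let $d\ge3$ and $\sigma:=(d-2)/2$. We write a point of Minkowski space as $z=(u,v,y)$, where
$u=z^0+z^1$, $v=z^0-z^1$ and $y\in\RR^{d-2}$. Minkowski space is embedded in the cylinder
$\cyl=\RR\times S^{d-1}$, and $G$ denotes the identity component of the conformal group of
$\cyl$. A {\bf diamond} is the image of a double cone under an element of $G$. We fix the
null plane and the wedge
\[
 N:=\{v=0\},\qquad W:=\{u>0,\ v<0\}.
\]
The wedge is a diamond. Its future and past boundaries are $\{v=0,u\ge0\}$ and
$\{u=0,v\le0\}$, each completed by one light ray at infinity. We use the maps
\begin{gather*}
 \tau_az=(u+a,v,y),\qquad \bar\tau_az=(u,v-a,y),\qquad \Lambda_rz=(ru,v/r,y),\\
 \theta z=(-u,-v,y),\qquad \iota z=\frac{(u,v,\hat y)}{|y|^2-uv},
\end{gather*}
where $\hat y$ is $y$ with one coordinate reflected. The M\"obius transformations of the
edge $\{u=v=0\}\cup\{\infty\}=S^{d-2}$ extend to a subgroup
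$G_W\cong\mathrm{SO}_0(1,d-1)$ of $G$. It preserves $W$, contains $\iota$ and commutes with
$\Lambda_r$ and $\theta$. Let $G_N$ be the identity component of the stabilizer of the
common future endpoint of the light rays in $N$. It preserves the closure of $N$, contains
$\tau_a$ and $G_W$, and is normalized by $\theta$.

\subsubsection{Nets and modular theory}
A {\bf conformal net} $(\A,U,\Om)$ assigns to each diamond $O$ a von Neumann algebra
$\A(O)$ on a separable Hilbert space $\H$. It is isotone, local and covariant under a
positive-energy representation $U$ of $G$. The vacuum $\Om$ is the unique invariant vector
up to a scalar, and it is cyclic for each $\A(O)$. We recall that $\Om$ is then also the
only vector invariant under a one-parameter group of lightlike translations. We write
$k\cdot x=U(k)xU(k)^*$ and $\<x\>=\<\Om,x\Om\>$. An operator $x$ is {\bf smooth}
(respectively {\bf $N$-smooth}) if $k\mapsto k\cdot x$ is smooth in norm on $G$
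(respectively on $G_N$).

Put $\M=\A(W)$ and $\M_a=\tau_a\cdot\M$, and let $\Delta,J$ be the modular objects of
$(\M,\Om)$. The following is proved in \cite{BGL93}.
\begin{theorem}[Brunetti-Guido-Longo]
One has $\Delta^{it}=U(\Lambda_{e^{-2\pi t}})$, $JU(k)J=U(\theta k\theta)$ and
$J\A(O)J=\A(\theta O)$. Moreover $\A(O)'=\A(O^{\rm c})$, where $O^{\rm c}$ is the causal
complement in $\cyl$.
\end{theorem}

Let $U(\tau_a)=e^{iaP}$ and $U(\bar\tau_a)=e^{-ia\bar P}$, so that $P,\bar P\ge0$. For
$x\in\M$ we put $j(x)=JxJ$ and $\Psi_x=\Delta^{1/4}x\Om$. Then $\|\Psi_x\|\le\|x\|$ and
\begin{equation}\label{eq:psi}
 \<\Psi_x,\Psi_{x'}\>=\<j(x)x'\>,\qquad \Psi_{x^*}=J\Psi_x,\qquad
 \Psi_{\tau_a\bar\tau_{a'}\cdot x}=e^{-aP-a'\bar P}\Psi_x\quad(a,a'\ge0).
\end{equation}
The last formula is the analytic continuation in $t$, to $t=-i/4$, of the commutation
relations between $\Delta^{it}$ and the translations. We also need the structure theorem
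for half-sided modular inclusions \cite{Wiesbrock93, AZ05}.

\begin{theorem}[Wiesbrock, Araki-Zsid\'o]\label{th:hsmi}
Let $\N_1\subset\N$ be von Neumann algebras with a common cyclic and separating vector
$\Om$, and let $\Delta_\N^{it}\N_1\Delta_\N^{-it}\subset\N_1$ for $t\ge0$. Then there is an
operator $\tilde P\ge0$ such that $\tilde U(a)=e^{-ia\tilde P}$ fixes $\Om$,
$\Delta_\N^{it}\tilde U(a)\Delta_\N^{-it}=\tilde U(e^{2\pi t}a)$ and
$\N_1=\tilde U(1)\N\tilde U(1)^*$.
\end{theorem}

\subsubsection{Observables on the null plane}
For a compact subset $\Sigma$ of Minkowski space we define
\[
 \A[\Sigma]:=\bigcap_{O\supset\Sigma}\A(O),
\]
where $O$ runs over diamonds. Its elements are said to be {\bf localized in} $\Sigma$. An
operator which belongs to the algebra generated by each open neighborhood of $\Sigma$ is
localized in $\Sigma$. The assignment is covariant under $G$ and $\theta$.

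\begin{lemma}\label{lm:null}
Let $\Sigma,\Sigma'\subset N$ be compact.
\begin{itemize}
\item[(1)] If $a_1\le u\le a_2$ on $\Sigma$, then $\A[\Sigma]\subset\M_{a_1}\cap\M_{a_2}'$.
\item[(2)] If the $y$-projections of $\Sigma$ and $\Sigma'$ lie in disjoint closed balls,
then $\A[\Sigma]$ and $\A[\Sigma']$ commute.
\end{itemize}
\end{lemma}
\begin{proof}
Arbitrarily small translations move $\Sigma$ into $\tau_{a_1}W$, or into
$(\tau_{a_2}W)^{\rm c}$, and the algebras are strongly closed. This gives (1). For (2), a
boost $\Lambda_r$ with small $r$ moves the two sets arbitrarily close to two disjoint balls
in $\{u=v=0\}$, hence into spacelike separated double cones.
\end{proof}

We use two real vector spaces of self-adjoint elements of $\M$. The space $\B$ consists of
the $N$-smooth ones which are localized in some compact set. Its subspace $\B_0$ consists
of the smooth ones which are localized in a compact subset of $W$. A self-adjoint element
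of $\A[\Sigma]$, $\Sigma\subset N\cap\{u>0\}$, is the strong limit of a bounded sequence in
$\B_0$ whose localization sets shrink to $\Sigma$. Indeed, it suffices to apply
$\bar\tau_a$ with small $a>0$ and to average over a small neighborhood of the unit of $G$.

\subsubsection{The stress-energy tensor and the twist gap}
An irreducible positive-energy representation of $G$ has a dimension $\delta$, the lowest
eigenvalue of the conformal Hamiltonian, and a spin $\ell$, the largest eigenvalue of a
rotation generator on the corresponding eigenspace. Its {\bf twist} is $\delta-\ell$.

We say that the net has a {\bf stress-energy tensor} if the following holds. There is a
subrepresentation $U_T$ of dimension $d$ whose lowest eigenspace consists of the symmetric
traceless tensors of rank two. It is generated by a covariant, conserved and traceless
$\H$-valued distribution $T_{\mu\nu}(z)\Om$ on $\cyl$, which maps real test functions
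supported in $O$ into $\overline{\A(O)_{\rm sa}\Om}$. Put
\[
 C^X_{\mu\nu}(z):=\<T_{\mu\nu}(z)\Om,X\Om\>-\<X^*\Om,T_{\mu\nu}(z)\Om\>.
\]
Then we require the Ward identity
\begin{equation}\label{eq:ward}
 \int_{z^0=0,\,z^1>0}C^{j(c)c}_{0\nu}\,\xi^\nu\,d^{d-1}z=\<j(c)[P_\xi,c]\>,\qquad c\in\B_0,
\end{equation}
where $P_\xi$ generates the translations along $\xi$. Only the vectors $T(f)\Om$ enter
here. The conditions hold if $T$ is a conformal Wightman field, relatively local to the
net, which generates the translations in the usual sense. Note that $C^X$ is a smooth
function on $\cyl$ if $X$ is smooth. By duality it vanishes at the points spacelike to a
compact set in which $X$ is localized.

We say that the net has a {\bf twist gap} if
\[
 U=1\oplus U_T\oplus U_1\oplus\cdots\oplus U_n\oplus U_>,
\]
where $U_1,\dots,U_n$ are irreducible of spin $0$ or $1$, and $U_>$ is a direct integral of
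irreducible representations of twist larger than $d-2$. {\it From now on the net has a
stress-energy tensor and a twist gap.}

Let $K=U(\iota)\bar PU(\iota)$ and $\bar K=U(\iota)PU(\iota)$. These are positive special
conformal generators. For $c\in\B_0$ we define two real continuous functions, the energy
fluxes through the boundaries of $W$:
\[
 \E_c(y):=-i\int_0^\infty C^{j(c)c}_{uu}(u,0,y)\,du,\qquad
 \bar\E_c(y):=i\int_{-\infty}^0C^{j(c)c}_{vv}(0,v,y)\,dv.
\]

\begin{lemma}\label{lm:flux}
For $c\in\B_0$ and $k\in G_W$ one has $|k'(y)|^{d-1}\bar\E_{k\cdot c}(ky)=\bar\E_c(y)$, where
$|k'|$ is the conformal factor. Furthermore,
\[
 \int\E_c\,dy=\|P^{1/2}\Psi_c\|^2,\qquad
 \int\bar\E_c\,dy=\|\bar P^{1/2}\Psi_c\|^2,\qquad
 \int|y|^2\bar\E_c\,dy=\|K^{1/2}\Psi_c\|^2.
\]
\end{lemma}
\begin{proof}
The map $k$ acts on the past boundary of $W$ by $(v,y)\mapsto(|k'(y)|v,ky)$, so the first
claim is the covariance of $T$. The current in \eqref{eq:ward} defines a smooth closed
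$(d-1)$-form on $\cyl$, and the closure of $W$ in $\cyl$ is compact. By Stokes' theorem we
can move the integral to the future or the past boundary. With $\xi=\partial_u$ and
$\xi=\partial_v$ we get $\int\E_c=-i\<j(c)[P,c]\>$ and $\int\bar\E_c=i\<j(c)[\bar P,c]\>$.
Differentiation of \eqref{eq:psi} gives the first two integrals. The third is the second
one for $\iota\cdot c$.
\end{proof}

\subsection{The light-cone limit}
\subsubsection{Expansion of matrix coefficients}
The pairs $(P,K)$ and $(\bar P,\bar K)$ generate two commuting positive-energy
representations of the universal cover of $\mathrm{SL}(2,\RR)$. On the plane $y=0$ they act
by M\"obius transformations of $u$ and of $v$. Their rotation generators are
$L_0=(P+K)/2$ and $\bar L_0=(\bar P+\bar K)/2$, and their dilations are the unitaries
$V(r,t)$ which implement
\[
 (u,v,y)\mapsto(ru,\,tv,\,\sqrt{rt}\,y).
\]
The group $G_N$ contains these dilations and the flow of $\bar K$. The operator
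$L_0+\bar L_0$ is the conformal Hamiltonian, and $L_0-\bar L_0$ generates a rotation of
$S^{d-1}$. Hence the twist of a representation is the lowest eigenvalue of $2\bar L_0$.

We realize the representation of lowest weight $h>0$ on $\H_h=L^2(\RR_+,dp)$. There $P$ is
the multiplication by $p$, and the dilations are $\zeta(p)\mapsto r^{1/2}\zeta(rp)$. The
operator $K$ is diagonalized by the unitary Hankel transform with kernel
$\J_{2h-1}(2\sqrt{pq})$, where $\J$ is the Bessel function. The twist gap gives a finite sum
\begin{equation}\label{eq:dec}
 \H=\CC\Om\oplus\bigoplus_{i\ge0}\big(\H_{h_i}\otimes\H_{\bar h_i}\big)\oplus\H_>,
 \qquad \bar h_i\le\sigma,\quad \ell_i:=h_i-\bar h_i\in\ZZ.
\end{equation}
On $\H_>$ the second group acts by a direct integral of lowest weights $\bar h>\sigma$. The
summand $i=0$ is generated by $T_{uu}(u,v,0)\Om$ and has $\bar h_0=\sigma$, $\ell_0=2$. All
others have $\ell_i\le1$.

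We can choose the summands in such a way that $J$ acts on each by complex conjugation. Put
\[
 \varphi_i(u,v)\Om:=i^{\ell_i}p^{h_i-1/2}\bar p^{\,\bar h_i-1/2}e^{i(pu+\bar pv)}.
\]
This is a covariant vector-valued distribution with
$J\varphi_i(u,v)\Om=(-1)^{\ell_i}\varphi_i(-u,-v)\Om$. If it is smeared with a real function
supported in $W$, the result is fixed by $J\Delta^{1/2}$, hence it lies in
$\overline{\M_{\rm sa}\Om}$. By covariance, the same holds for all diamonds with tips in the
plane $y=0$. Thus $\<\varphi_i(u,v)\Om,X\Om\>$ is real where $(u,v,0)$ is spacelike to the
self-adjoint operator $X$. Finally, $\varphi_0$ is a real multiple of $T_{uu}$, and we
rescale it so that the two agree.

\begin{lemma}\label{lm:expansion}
Let $X=X^*$ be an $N$-smooth element of $\A(O)$, where $O$ is a double cone. Let
$Y=j(c)c$ with $c\in\B_0$. Then, uniformly as $s/r\to0$,
\begin{equation}\label{eq:expansion}
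 \<Y\Om,V(r,s/r)X\Om\>-\<Y\>\<X\>
 =\sum_\alpha s^{\sigma_\alpha}r^{\ell_\alpha}\int g_\alpha(u)w_\alpha(ru+i0)\,du
 +o\big((s/r)^\sigma\big).
\end{equation}
The sum is finite, $\sigma_\alpha\le\sigma$, $\ell_\alpha\in\ZZ$, and the following hold.
\begin{itemize}
\item[(1)] The function $g_\alpha\in C_c^\infty(\RR,\RR)$ depends only on $X$, and does so
linearly.
\item[(2)] The function $w_\alpha$ depends only on $Y$. It is holomorphic off two cuts
$(-\infty,-a]$ and $[a,\infty)$, $a>0$, continuous up to the cuts, and it tends to zero at
infinity. It satisfies $w_\alpha(\bar z)=\overline{w_\alpha(z)}$ and
$w_\alpha(-z)=(-1)^{\ell_\alpha}w_\alpha(z)$.
\item[(3)] All indices have $\ell_\alpha\le1$ except one, $\alpha=0$. For this one,
$\sigma_0=\sigma$, $\ell_0=2$, $w_0(u+i0)=\<Y\Om,T_{uu}(u,0,0)\Om\>$ and
$w_0(z)=O(|z|^{-d-2})$. Moreover, with $n$ depending only on $d$,
\begin{equation}\label{eq:gbound}
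 |g_0(0)|\le C_O\|(1+\bar K)^nX\Om\|.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Put $t=s/r$, $\eta=Y\Om$ and $\zeta=X\Om$. In a component of weight $\bar h$, let
$\tilde\zeta$ be the Hankel transform of $\zeta$ in the second variable. Then
\begin{equation}\label{eq:hankel}
 \<\eta,V(r,t)\zeta\>=\iint t^{1/2}\J_{2\bar h-1}(2\sqrt{t\bar p\bar q})\,
 \<\eta(\bar p),V(r,1)\tilde\zeta(\bar q)\>\,d\bar p\,d\bar q.
\end{equation}
By smoothness, $\|\eta(\bar p)\|$ and $\|\tilde\zeta(\bar q)\|$ are square integrable
against all powers. If $\bar h>\sigma\ge1/2$, the kernel is bounded by
\[
 2t^\sigma(\bar p\bar q)^{\sigma-1/2}
 \min\big\{(t\bar p\bar q)^{1/2-\sigma},(t\bar p\bar q)^{\bar h-\sigma}\big\}.
\]
The minimum is at most $1$ and tends to $0$ with $t$. By dominated convergence, $\H_>$
contributes $o(t^\sigma)$, uniformly in $r$.

Consider now one of the finitely many summands, and drop the index $i$. Write the component
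of $\zeta$ as $F(p,\bar p)\varphi(0,0)\Om$. Up to the normalization of $\varphi$,
\begin{equation}\label{eq:laplace}
 \<\varphi(u,v)\Om,X\Om\>=\iint p^{2h-1}\bar p^{\,2\bar h-1}e^{-i(pu+\bar pv)}F(p,\bar p)\,dp\,d\bar p.
\end{equation}
This function is holomorphic in the backward tube. The conformal map
$(u,v)\mapsto(-1/u,-1/v)$ takes spacelike infinity to the origin, and $X$ is spacelike to a
neighborhood of this point. Hence the product of \eqref{eq:laplace} with
$u^{2h}(-v)^{2\bar h}$ has real boundary values near $1/u=1/v=0$. By the edge-of-the-wedge
theorem it is a power series $\sum a_{lm}u^{-l}(-v)^{-m}$ with real coefficients, convergent
in a domain which depends only on $O$. Inverting the Laplace transform we find
\[
 F(p,\bar p)=(-1)^\ell\sum_{l,m}a_{lm}\frac{(ip)^l(-i\bar p)^m}{\Gamma(2h+l)\Gamma(2\bar h+m)}.
\]
So $F$ is entire, its exponential type is bounded in terms of $O$, and
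$F(-p,-\bar p)=\overline{F(p,\bar p)}$ for real arguments.

We insert the Taylor expansion of the Bessel function, with remainder, in
\eqref{eq:hankel}. This gives the terms
\[
 t^{\bar h+m}\,\<\eta,V(r,1)\,\bar p^{\,\bar h+m-1/2}\zeta_m\>,\qquad \bar h+m\le\sigma,
\]
and an error $o(t^\sigma)$, uniform in $r$. Here $\zeta_m\in\H_h$ is a moment of
$\tilde\zeta$, so that $\|\zeta_m\|\le C\|(1+\bar K)^n\zeta\|$. The same holds with $P^l\zeta$
in place of $\zeta$. On the other hand, $\zeta_m$ is given by the $m$-th Taylor coefficient
of $F$ in $\bar p$. For $\alpha=(i,m)$ define $g_\alpha$ by
\[
 \int g_\alpha(u)e^{ipu}\,du=\frac1{m!}(-i\partial_{\bar p})^mF(p,0).
\]
The right-hand side is of exponential type, Hermitian, and square integrable against all
powers. By the Paley-Wiener theorem, $g_\alpha$ is real and smooth, with support in an
interval depending only on $O$. The term above now takes the form in \eqref{eq:expansion},
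with $\sigma_\alpha=\bar h+m$, $\ell_\alpha=\ell-m$ and
\[
 w_\alpha(u+i0)=\<Y\Om,\partial_v^m\varphi(u,0)\Om\>.
\]
For $\alpha=0$, the norm $\|\zeta_0\|$ is a homogeneous Sobolev norm of $g_0$ of order
$(d+1)/2$. With the bound on the support, this gives \eqref{eq:gbound}.

The function $w_\alpha$ is holomorphic in the upper half-plane. It is $O(|z|^{-2h})$ up to
the boundary, because $Y\Om$ is a smooth vector. It is real near $0$ by locality, so it
extends by reflection. Its parity follows from $JY\Om=Y\Om$.
\end{proof}

\subsubsection{The sum rule}
For $b\in\B$ we take $X=j(b)b$ in Lemma \ref{lm:expansion} and set
\[
 \kappa(b):=-\pi g_0(0).
\]
This is a real quadratic form on $\B$. We call it the {\bf coupling} of $b$ to the
stress-energy tensor. For any operator $b$ we write
\[
 b_{r,s}:=V(r,s/r)\,b\,V(r,s/r)^*.
\]
As $s\to0$, a localized $b_{r,s}$ is squeezed onto the light ray $\{v=0,y=0\}$. In a
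conformal frame where $N$ is null infinity, it moves to infinity in a fixed direction.

We need one more known fact \cite[Section 2]{BDL07}. In a positive-energy representation of
the universal cover of $\mathrm{SL}(2,\RR)$, let $\Delta_I$ be the modular operator of
$I=(-1,1)$ and $V(r)$ the dilation by $r\le1$. Then $\Delta_I^{1/4}V(r)\Delta_I^{-1/4}$ is
defined on a core of $\Delta_I^{-1/4}$, and its closure is $r^{L_0}$. The modular operator
$\Delta_1$ of the unit double cone $O_1$ is the product of the two commuting operators of
this kind. Therefore, for $X\in\A(O_1)$, $Y\in\A(O_1)'$ and $0<r,t\le1$,
\begin{equation}\label{eq:ope}
 \<Y\Om,V(r,t)X\Om\>=\<\Delta_1^{-1/4}Y\Om,\;r^{L_0}t^{\bar L_0}\Delta_1^{1/4}X\Om\>.
\end{equation}

\begin{proposition}\label{pr:sumrule}
Let $b\in\B$, $c\in\B_0$ and $D_s(r):=\|\Psi_{[b_{r,s},c]}\|^2$. For all sufficiently small
$\rho>0$,
\[
 \lim_{s\to0}s^{-\sigma}\int_\rho^\infty D_s(r)\frac{dr}{r^2}=\kappa(b)\,\E_c(0),\qquad
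 \lim_{s\to0}s^{-\sigma}\int_\rho^\infty D_s(r)\frac{dr}{r^4}=0.
\]
In particular, $\kappa\ge0$ on $\B$.
\end{proposition}
\begin{proof}
Let $X=j(b)b$ and $Y=j(c)c$. Denote by $\Theta_s(r)$ the left-hand side of
\eqref{eq:expansion}. It is real, since $X\Om$ and $Y\Om$ are fixed by $J$. Put
\[
 \phi_s(r):=\<Jb_{r,s}\Om,Yb_{r,s}\Om\>-\<Y\>\<X\>.
\]
The dependence on $r$ is through the modular group. So $\phi_s$ extends to a bounded
holomorphic function on the upper half-plane, with $\phi_s(-r)=\overline{\phi_s(r)}$ for
$r>0$. Expanding the commutators in $D_s=\<j([b_{r,s},c])[b_{r,s},c]\>$ we obtain
\[
 D_s(r)=2\Theta_s(r)-\phi_s(r)-\phi_s(-r).
\]
Let $\gamma_\rho$ be the upper semicircle from $\rho$ to $-\rho$. By Cauchy's theorem, for
$n=2,4$,
\begin{equation}\label{eq:contour}
 \int_\rho^\infty D_s\,\frac{dr}{r^n}
 =\int_\rho^\infty2\Theta_s\,\frac{dr}{r^n}-\int_{\gamma_\rho}\phi_s\,\frac{dr}{r^n}.
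\end{equation}

For $r$ in the upper half-plane define
\[
 \psi_\alpha(r):=r^{\ell_\alpha}\int g_\alpha(u)w_\alpha(ru)\,du.
\]
These functions are holomorphic. At $r>0$, the boundary value is the integral with
$w_\alpha(ru+i0)$ for $u>0$ and $w_\alpha(ru-i0)$ for $u<0$. Hence it has the same real part
as the coefficient in \eqref{eq:expansion}, and for small $r$ the two are equal. By Lemma
\ref{lm:expansion}(2) we also have $\psi_\alpha(-r)=\overline{\psi_\alpha(r)}$. Taking real
parts in \eqref{eq:expansion}, we get
\begin{equation}\label{eq:line}
 \int_\rho^\infty2\Theta_s\,\frac{dr}{r^n}
 =\sum_\alpha s^{\sigma_\alpha}\int_{|r|>\rho}\psi_\alpha\,\frac{dr}{r^n}+o(s^\sigma).
\end{equation}

Next we expand on the arc. Choose $a,a'>0$ with $b\in\A(aO_1)$ and $c\in\A(a'O_1)'$, and put
$\mu=a/a'$. For $\mu s\le r\le1/\mu$, the operator $b_{r,s}$ lies in $\A(a'O_1)$ and commutes
with $Y$. There, by \eqref{eq:ope},
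\[
 \phi_s(r)=\Theta_s(r)=\<\eta,(\mu r)^{L_0}(\mu s/r)^{\bar L_0}\zeta\>,
\]
with fixed vectors $\eta,\zeta\perp\Om$. Both ends of this equation are holomorphic in the
upper half of the annulus $\mu s<|r|<1/\mu$, so they agree in it. Let $\rho<1/\mu$. By
\eqref{eq:dec}, the spectral measure of $\bar L_0$ in $(0,\sigma]$ is carried by finitely many
points. Hence $\phi_s$ is a finite sum of powers of $s$ with coefficients holomorphic in
$r$, plus an error which is $o(s^\sigma)$ uniformly on $\gamma_\rho$. For small real $r$, the
coefficients must be those of \eqref{eq:expansion}. By analytic continuation,
\begin{equation}\label{eq:arc}
 \phi_s=\sum_\alpha s^{\sigma_\alpha}\psi_\alpha+o(s^\sigma)\quad\text{uniformly on }\gamma_\rho.
\end{equation}
From \eqref{eq:contour}, \eqref{eq:line}, \eqref{eq:arc} and Cauchy's theorem again,
\[
 \int_\rho^\infty D_s\,\frac{dr}{r^n}
 =-\sum_\alpha s^{\sigma_\alpha}\lim_{L\to\infty}\int_{\gamma_L}\psi_\alpha\,\frac{dr}{r^n}
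 +o(s^\sigma).
\]

If $\ell_\alpha\le1$, then $\psi_\alpha(r)=o(|r|)$ by dominated convergence, and the limit is
zero. For $\alpha=0$ we have, uniformly in $\arg r$,
\[
 \frac{\psi_0(r)}r=\int_{r\RR}g_0(z/r)w_0(z)\,dz\ \longrightarrow\
 g_0(0)\int_0^\infty\big(w_0(u+i0)-w_0(u-i0)\big)\,du=-ig_0(0)\E_c(0).
\]
Here we have folded the line $r\RR$ onto the positive cut. The two formulas follow.

By Lemma \ref{lm:flux} and a translation in $y$, there is $c\in\B_0$ with $\E_c(0)>0$. As
$D_s\ge0$, we conclude that $\kappa\ge0$.
\end{proof}

\section{A proof for observables with nonzero coupling}\label{coupled}
In this Section we assume that there is an operator $x\in\B\cap\A[\Sigma]$ with
$\kappa(x)>0$, where
\[
 \Sigma=\{a_1\le u\le a_2,\ v=0,\ |y|\le r_0\},\qquad 0<a_1<a_2,
\]
and we derive a contradiction. The assumption on $\kappa$ will be removed in Section
\ref{general}.

Let $x_q=\Lambda_q\cdot x$. With a parameter $\lambda>0$ to be fixed below, put
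\[
 f(q):=e^{-\lambda(q+1/q)-(\log q)^2},\qquad
 b:=\int_0^\infty f(q)\,x_q\,\frac{dq}q,\qquad
 \beta:=\int_0^\infty f(-iq)\,x_q\,\frac{dq}q.
\]
In the closed right half-plane the factor $e^{-\lambda(q+1/q)}$ is bounded by $1$. Hence
$\Delta^{it}b\Delta^{-it}$ continues to $t=-i/4$, with value $\beta$. It follows that
$\Psi_{bc}=\beta\Psi_c$ and, by \eqref{eq:psi}, $\Psi_{cb}=j(\beta)\Psi_c$. So the bounded
operator $B:=\beta-j(\beta)$ satisfies
\begin{equation}\label{eq:detector}
 B\Psi_c=\Psi_{[b,c]},\qquad c\in\M.
\end{equation}
We denote by $x_{r,s,y}$, $b_{r,s,y}$ and $B_{r,s,y}$ the translates of $x_{r,s}$, $b_{r,s}$
and $B_{r,s}$ by $y\in\RR^{d-2}$. They satisfy the same relation. One should think of
$B_{r,s,y}$ as a detector for lightlike momenta of size $1/r$ in a cell of width $\sqrt s$
around $y$. For $r_1>0$ we consider the positive form
\[
 Q_s(\Psi):=s^{-\sigma}\int dy\int_{r_1}^\infty\|B_{r,s,y}\Psi\|^2\,\frac{dr}{r^2}.
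\]

\begin{lemma}\label{lm:bound}
There are constants $C,C'$, independent of $s$ and $r_1$, such that
\[
 Q_s(\Psi)\le C\|P^{1/2}\Psi\|^2\quad\text{for }\Psi\in\mathrm{Dom}(P^{1/2}),\qquad
 Q_s(\Psi_x)\le C'/r_1^2.
\]
\end{lemma}
\begin{proof}
Fix $s$ and points $y_1,\dots,y_n$ at mutual distances larger than $2r_0\sqrt s$. By Lemma
\ref{lm:null}(2), the operators attached to different $y_i$ generate commuting von Neumann
algebras, whatever the values of $r$ are. Choose scales $t_1,\dots,t_n>0$ and abbreviate
$b_i=b_{t_i,s,y_i}$, $B_i=B_{t_i,s,y_i}$. By \eqref{eq:psi} and \eqref{eq:detector}, for
$c\in\M$ and $a>0$,
\[
 B_1\cdots B_ne^{-aP}\Psi_c=\Psi_{[b_1,[\dots,[b_n,\tau_a\cdot c]\dots]]}.
\]
We insert $b_i=\int f(q_i)x_{q_it_i,s,y_i}\,dq_i/q_i$. The commutators can be taken in any
order. By Lemma \ref{lm:null}(1), the integrand vanishes unless $q_it_ia_2>a$ for all $i$.
Since $\int_{q_0}^\infty f\,dq/q\le\sqrt\pi e^{-\lambda q_0}$, we obtain
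\[
 \|B_1\cdots B_ne^{-aP}\Psi_c\|\le\mathrm{const}\cdot e^{-ap_0},\qquad
 p_0:=\frac\lambda{a_2}\sum_i\frac1{t_i}.
\]
By the Phragm\'en-Lindel\"of principle, a finite complex measure on $[0,\infty)$ whose Laplace
transform is $O(e^{-ap_0})$ vanishes on $[0,p_0)$. The vectors $\Psi_c$ are dense, so
\begin{equation}\label{eq:threshold}
 B_1\cdots B_n\,E_P([0,p_0))=0,
\end{equation}
where $E_P$ is the spectral measure of $P$. The same holds for each subset of the points.

Let $e_i(p)$ be the projection onto the closed span of the ranges of $B_{r,s,y_i}^*$,
$1/r\ge p$. These projections decrease in $p$ and all commute. By \eqref{eq:threshold}, for
each subset $S$ of indices,
\[
 \prod_{i\in S}e_i(p_i)\le E_P\Big(\Big[\frac\lambda{a_2}\sum_{i\in S}p_i,\infty\Big)\Big).
\]
Put $Z=\sum_i\int_0^\infty e_i(p)\,dp$. Its spectral projection for the values larger than
$p$ is the supremum of the products on the left with $\sum_Sp_i>p$. It is therefore
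dominated by $E_P([\lambda p/a_2,\infty))$. Integration over $p$ gives
$Z\le(a_2/\lambda)P$ as forms. As $B_{r,s,y_i}^*B_{r,s,y_i}\le\|B\|^2e_i(1/r)$, we arrive at
\begin{equation}\label{eq:P}
 \sum_i\int_0^\infty\|B_{r,s,y_i}\Psi\|^2\,\frac{dr}{r^2}
 \le\frac{a_2\|B\|^2}\lambda\|P^{1/2}\Psi\|^2.
\end{equation}
The constant does not depend on $n$. So we may sum over a lattice
$y+3r_0\sqrt s\,\ZZ^{d-2}$ and integrate $y$ over a fundamental cell, whose volume is
$(3r_0)^{d-2}s^\sigma$. This proves the first bound.

For the second bound we exchange the roles of $u=0$ and $u=\infty$. Let $\N(t)$ be the von
Neumann algebra generated by all $\A[\Sigma']$ with $\Sigma'\subset N\cap\{0<u<t\}$. Put
$\N=\N(\infty)$ and $\K=\overline{\N\Om}$. The algebra $\N\subset\M$ is invariant under the
modular group. By Takesaki's theorem \cite[Theorem IX.4.2]{TakesakiII}, $\Delta$ and $J$
restrict to the modular objects of $\N$ on $\K$. In particular, $\K$ reduces all
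$B_{r,s,y}$.

The vacuum is cyclic in $\K$ already for $\N(1)$. Indeed, let $\chi\perp\N(1)\Om$ and
$c\in\N(t)$. Then $\<\chi,(\Lambda_r\cdot c)\Om\>$ vanishes for $r<1/t$, and it is the boundary
value of a function holomorphic in the upper half-plane. Hence it vanishes at $r=1$.

Since $\Lambda_r\cdot\N(1)=\N(r)$, Theorem \ref{th:hsmi} applies to $\N(1)\subset\N$ on $\K$. It
gives $\tilde U(a)\N\tilde U(a)^*=\N(1/a)$ for $a>0$ and, as in \eqref{eq:psi},
\[
 \Psi_{\tilde U(a)c\tilde U(a)^*}=e^{-a\tilde P}\Psi_c,\qquad c\in\N.
\]
We now repeat the first part on $\K$, with $\tilde U(a)c\tilde U(a)^*$ in place of
$\tau_a\cdot c$. The integrand vanishes unless $q_it_ia_1<1/a$ for all $i$, and
$\int_0^{q_0}f\,dq/q\le\sqrt\pi e^{-\lambda/q_0}$. So \eqref{eq:threshold} holds for $\tilde P$
with $p_0=\lambda a_1\sum_it_i$. We define $e_i(p)$ by the condition $r\ge p$ and obtain, in
place of \eqref{eq:P},
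\[
 \sum_i\int_0^\infty\|B_{r,s,y_i}\Psi\|^2\,dr
 \le\frac{\|B\|^2}{\lambda a_1}\|\tilde P^{1/2}\Psi\|^2,\qquad\Psi\in\K.
\]
As $x\in\N(2a_2)$, the vector $\Psi_x$ is in the range of $e^{-\tilde P/(2a_2)}$, so the
right-hand side is finite for it. We average over lattices as before and use
$r^{-2}\le r_1^{-2}$.
\end{proof}

The twist gap has not been used in this Lemma. It enters in the next one, where the limit
does not depend on $r_1$.

\begin{lemma}\label{lm:limit}
If $\lambda$ is small enough, there is $\kappa_f>0$ such that, for all $c\in\B_0$,
$y\in\RR^{d-2}$ and $r_1>0$,
\[
 \lim_{s\to0}s^{-\sigma}\int_{r_1}^\infty\|B_{r,s,y}\Psi_c\|^2\,\frac{dr}{r^2}=\kappa_f\,\E_c(y).
\]
\end{lemma}
\begin{proof}
By translating $c$, we may take $y=0$. Consider the functions
\[
 \Xi_s(q):\ r\longmapsto s^{-\sigma/2}\Psi_{[x_{qr,s},c]}
\]
as elements of $L^2(\RR_+,r^{-n}dr;\H)$, $n=2,4$, with norms $\|\cdot\|_n$. By Lemma
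\ref{lm:null}(1) they vanish for small $r$, independently of $s$. So Proposition
\ref{pr:sumrule} holds with $\rho=0$ for real linear combinations of the $x_q$. The scalar
products are real, because all the vectors change sign under $J$. By polarization,
\[
 \<\Xi_s(q),\Xi_s(q')\>_2\to\kappa(x_q,x_{q'})\E_c(0),\qquad\|\Xi_s(1)\|_4\to0,
\]
where $\kappa(\cdot,\cdot)$ is the symmetric bilinear form of $\kappa$. A change of variable
gives $\|\Xi_s(q)\|_n^2=q^{n-1}\|\Xi_s(1)\|_n^2$.

By \eqref{eq:detector}, the function $r\mapsto s^{-\sigma/2}B_{r,s}\Psi_c$ is
$\int f(q)\Xi_s(q)\,dq/q$. By dominated convergence, its squared norm for $n=2$ tends to
$\kappa_f\E_c(0)$, where
\[
 \kappa_f:=\iint f(q)f(q')\,\kappa(x_q,x_{q'})\,\frac{dq}q\frac{dq'}{q'}.
\]
Its norm for $n=4$ tends to zero. Since $r^{-2}\le r_1^2r^{-4}$ for $r\le r_1$, the interval
$(0,r_1)$ does not contribute to the limit.

It remains to see that $\kappa_f>0$. Taking $c$ with $\E_c(0)>0$ above, we see that
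$(qq')^{-1/2}\kappa(x_q,x_{q'})$ is a positive definite function of $q/q'$. It is continuous
by \eqref{eq:gbound}. By Bochner's theorem,
\[
 \kappa_f=\int\Big|\int f(q)\,q^{1/2+i\omega}\,\frac{dq}q\Big|^2\,d\nu(\omega),
\]
with a positive measure $\nu$ of total mass $\kappa(x)>0$. As $\lambda\to0$, the inner
integral tends to a Gaussian in $\omega$, which has no zeros.
\end{proof}

\begin{proposition}\label{pr:coupled}
If $x\in\B$ is localized in a compact subset of $N\cap\{u>0\}$, then $\kappa(x)=0$.
\end{proposition}
\begin{proof}
Otherwise we are in the situation of this Section. Let $c\in\B_0$. By Lemma \ref{lm:limit},
Fatou's lemma and Lemma \ref{lm:flux},
\[
 \kappa_f\|P^{1/2}\Psi_c\|^2\le\liminf_{s\to0}Q_s(\Psi_c).
\]
The vector $\Psi_x$ is in the range of $e^{-a_1P/2}$, hence in the domain of $P$. As
$Q_s^{1/2}$ is a seminorm, Lemma \ref{lm:bound} gives
\[
 \kappa_f^{1/2}\|P^{1/2}\Psi_c\|\le C^{1/2}\|P^{1/2}(\Psi_c-\Psi_x)\|+C'^{1/2}/r_1.
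\]
We let $r_1\to\infty$. Next we approximate $\tau_{-a_1/2}\cdot x$ strongly by a bounded
sequence in $\B_0$, and we take for $c$ the images of this sequence under $\tau_{a_1/2}$. By
\eqref{eq:psi}, $P^{1/2}\Psi_c\to P^{1/2}\Psi_x$. Therefore $P^{1/2}\Psi_x=0$ and
$\Psi_x\in\CC\Om$. But then $x$ is a scalar, and $\kappa(x)=0$.
\end{proof}

\section{The general case}\label{general}
We must still exclude that the plane carries observables all of which have zero coupling.
The coupling is the energy flux through one light ray in the past boundary of $W$. If it
always vanished, the states created in a bounded part of $N$ could not spread out
transversally, and we shall see that only the vacuum has this property.

\subsection{The coupling as an energy flux}
For $y\in\RR^{d-2}$, let $k_y\in G_W$ be a rotation of the sphere $S^{d-2}$ which takes $y$ to
$\infty$.

\begin{lemma}\label{lm:anec}
There is a constant $C_0>0$ such that, for $c\in\B_0$,
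\[
 \bar\E_c(y)=C_0(1+|y|^2)^{1-d}\,\kappa(k_y\cdot c).
\]
In particular, $\bar\E_c\ge0$.
\end{lemma}
\begin{proof}
Let $X=j(c)c$. We use \eqref{eq:laplace} for $\varphi_0=T_{uu}$, where $2h=d+2$ and
$2\bar h=d-2$, and subtract its complex conjugate. As $v\to-\infty$, the leading term comes
from $\bar p=0$. With $F(-p,0)=\overline{F(p,0)}$, the two contributions combine into one
integral over $p\in\RR$. Up to a positive constant,
\[
 \lim_{v\to-\infty}(iv)^{d-2}C^X_{uu}(u,v,0)=\int_\RR p^{d+1}e^{-ipu}F(p,0)\,dp
 =2\pi i^{d+1}g_0^{(d+1)}(u).
\]
On the plane $y=0$ the inversion is $(u,v)\mapsto(-1/v,-1/u)$. It takes the ray
$\{v=-\infty,u>0\}$ to the ray $\{u=0,v<0\}$. By covariance, again up to positive constants,
\[
 \bar\E_{\iota\cdot c}(0)=i\int_0^\infty u^d\lim_{v\to-\infty}(-v)^{d-2}C^X_{uu}(u,v,0)\,du
 =(-1)^d\int_0^\infty u^dg_0^{(d+1)}(u)\,du=-g_0(0).
\]
Thus $\bar\E_{\iota\cdot c}(0)=C_0\kappa(c)$ with $C_0>0$. The rotation $\iota k_y$ takes $y$
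to $0$ with conformal factor $(1+|y|^2)^{-1}$, so the claim follows from Lemma
\ref{lm:flux}. Positivity follows from Proposition \ref{pr:sumrule}.
\end{proof}

For $R>0$ and $c\in\B_0$ we put $m_R(c):=\int_{|y|\ge R}|y|^2\bar\E_c(y)\,dy$.

\begin{lemma}\label{lm:spread}
For $c\in\B_0$ one has $\|K^{1/2}e^{-\bar P}\Psi_c\|^2\le R^2\|\Psi_c\|^2+m_R(c)$.
\end{lemma}
\begin{proof}
Let $c_a=\bar\tau_a\cdot c$. By Lemmas \ref{lm:flux} and \ref{lm:anec},
\[
 \|K^{1/2}e^{-\bar P}\Psi_c\|^2\le R^2\|\bar P^{1/2}e^{-\bar P}\Psi_c\|^2+m_R(c_1).
\]
So it is enough to show that $m_R(c_1)\le m_R(c)$. The quadratic form $m_R$ is positive. Its
bilinear form at $(c,c_{2a})$ is computed from the operators $j(c)c_{2a}$ and $j(c_{2a})c$.
These are the translates of $X=j(c_a)c_a$ by $\bar\tau_{\pm a}$. Such a translation only moves
the endpoint of the $v$-integral within the set $\{u=0,|v|\le a\}$, where $C^X$ vanishes.
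Hence the value of the bilinear form is $m_R(c_a)$, and the Cauchy-Schwarz inequality gives
\[
 m_R(c_a)^2\le m_R(c)\,m_R(c_{2a}).
\]
Since $K$ commutes with $\bar P$, we have $m_R(c_a)\le\|K^{1/2}\Psi_c\|^2$ for all $a\ge0$.
Iterating the inequality for $a=1,2,4,\dots$, we obtain $m_R(c_1)\le m_R(c)$.
\end{proof}

\subsection{Triviality of the null plane algebras}
Fix $R>0$ and let $N_R=N\cap\{u>0,|y|<R\}$. We denote by $\K_R$ the closed linear span of the
vectors $\Psi_x$, where $x$ is localized in a compact subset of $N_R$.

\begin{lemma}\label{lm:confined}
For $\Psi\in\K_R$, the vector $e^{-\bar P}\Psi$ is in the domain of $K^{1/2}$ and
$\|K^{1/2}e^{-\bar P}\Psi\|\le2R\|\Psi\|$.
\end{lemma}
\begin{proof}
Let $x_0$ be self-adjoint and localized in a compact set $\Sigma\subset N_R$. Take a bounded
sequence $c_n\in\B_0$ which converges strongly to $x_0$, with localization sets shrinking to
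$\Sigma$. For a real function $\chi\in C_c^\infty(G_N)$ supported near the unit, put
\[
 x=\int\chi(k)\,k\cdot x_0\,dk,\qquad x_n=\int\chi(k)\,k\cdot c_n\,dk.
\]
Then $x\in\B$ is localized in a compact subset of $N_R$, and $x_n\in\B_0$ for large $n$.
Derivatives along $G_N$ fall on $\chi$. Hence $j(x_n)x_n\Om\to j(x)x\Om$, together with all
derivatives along $G_N$.

The rotations $k_y$ with $|y|\ge R$ form a relatively compact subset of $G_N$. They map a
neighborhood of the localization set of $x$ into a fixed double cone, because this
neighborhood is spacelike to the points $(0,0,y)$ which are sent to spacelike infinity. Each
$k_y\cdot x$ is in $\B$ and is localized in a compact subset of $N\cap\{u>0\}$. So
$\kappa(k_y\cdot x)=0$ by Proposition \ref{pr:coupled}. By \eqref{eq:gbound},
$\kappa(k_y\cdot x_n)\to0$ uniformly for $|y|\ge R$. Lemma \ref{lm:anec} now gives
$m_R(x_n)\to0$.

We apply Lemma \ref{lm:spread} to $x_n$. As $K^{1/2}$ is closed, we get
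$\|K^{1/2}e^{-\bar P}\Psi_x\|\le R\|\Psi_x\|$ in the limit. Letting $\chi$ tend to the Dirac
measure, we get the same for $x_0$. The vectors $\Psi_{x_0}$ are fixed by $J$, so the
inequality extends, with a factor $2$, to their complex span and to its closure.
\end{proof}

We can now state the main result, with all its hypotheses.

\begin{theorem}\label{th:main}
Let $(\A,U,\Om)$ be a conformal net in $d\ge3$ dimensions with a stress-energy tensor and a
twist gap. Then $\A[\Sigma]=\CC1$ for every compact subset $\Sigma$ of a null plane.
\end{theorem}
\begin{proof}
By covariance we may assume that $\Sigma\subset N_R$ for some $R$. By \eqref{eq:psi}, $\K_R$ is
invariant under $e^{-aP}$, $a\ge0$, and hence under $e^{iaP}$, $a\in\RR$. Let $\Psi\in\K_R$ and
$\Phi=e^{-\bar P}\Psi$. Since $P$ commutes with $\bar P$, Lemma \ref{lm:confined} shows that
\[
 \sup_{a\in\RR}\|K^{1/2}e^{iaP}\Phi\|<\infty.
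\]
On smooth vectors we have $K_a:=e^{-iaP}Ke^{iaP}=K+aD+a^2P$, where $D$ is a multiple of the
generator of $V(r,1)$. For a smooth vector $\eta$, therefore,
\[
 |\<K_a\eta,\Phi\>|\le\<\eta,K_a\eta\>^{1/2}\,\|K^{1/2}e^{iaP}\Phi\|=O(|a|).
\]
The coefficient of $a^2$ must vanish, that is, $\<P\eta,\Phi\>=0$. Thus $\Phi$ is invariant
under the translations $\tau_a$ and is a multiple of $\Om$, and so is $\Psi$. As $\Om$ is
separating for $\M$, every element of $\A[\Sigma]$ is a scalar.
\end{proof}

The twist gap cannot be dropped. The free massless scalar field has a stress-energy tensor
and nontrivial algebras $\A[\Sigma]$ \cite{MTW22}.

\subsubsection*{Consequences}
\begin{corollary}
Under the hypotheses of Theorem \ref{th:main}, let $\Sigma$ be a compact subset of a null
plane, or a compact subset of a future light cone which is disjoint from at least one of its
closed light rays. Then $\A[\Sigma]=\CC1$, and the algebras of the diamonds in $\cyl$ whose
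closures are spacelike to $\Sigma$ generate all bounded operators on $\H$.
\end{corollary}
\begin{proof}
An element of $G$ maps the cone into the closure of $N$ and the missing ray to infinity. By
duality, the commutant of the algebras in the second claim is $\A[\Sigma]$.
\end{proof}

\begin{corollary}\label{cr:three}
Let $\A$ be a conformal net in three dimensions with a stress-energy tensor. Assume that $U$
contains no other conserved current of spin two, and that the conformal Hamiltonian has
discrete spectrum with finite multiplicities. If some compact subset of a null plane carries
a nontrivial observable, then $U$ contains a conserved current of spin at least three.
\end{corollary}
\begin{proof}
By the unitarity bounds in $d=3$, a nontrivial irreducible component of twist at most $1$ is
a scalar with $\delta\le1$ or a conserved current with $\delta=\ell+1$. Only finitely many of
them have $\ell\le1$. So the twist gap can fail only through a current of spin $\ell\ge3$.
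\end{proof}

\section{Open problems}\label{open}
The most immediate question concerns the slab $\{0<u<1\}\subset N$, namely the relative
commutant of the half-sided modular inclusion $\M_1\subset\M$. We expect it to be trivial
under the same hypotheses. Our proof needs operators in distant cells to commute exactly
(Lemma \ref{lm:bound}), and we do not know how to localize an element of the slab algebra
in the transverse directions.

The conclusion of Corollary \ref{cr:three} is the hypothesis under which Maldacena and
Zhiboedov \cite{MZ13} argue that a theory is free. One would like to construct the free
fields directly from an observable on the plane, as is done from massless particles in
\cite{Tanimoto14}. The even part of a free field shows that they may belong to an extension
of the net.

We have also assumed that there is only one conserved current of spin two. With several of
them, the sum rule gives the positivity of certain combinations of their fluxes, and Lemma
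\ref{lm:anec} would need another proof. Finally, the result should extend to theories which
are not conformal but have an interacting ultraviolet fixed point \cite{BCFM15}. This would
require a substitute for Lemma \ref{lm:expansion} which does not rely on the representation
theory of $G$.

\begin{thebibliography}{99}

\bibitem{AH67}
H. Araki and R. Haag.
Collision cross sections in terms of local observables.
{\em Comm. Math. Phys.}, 4:77--91, 1967.

\bibitem{AZ05}
H. Araki and L. Zsid\'o.
Extension of the structure theorem of Borchers and its application to half-sided modular
inclusions.
{\em Rev. Math. Phys.}, 17:491--543, 2005.

\bibitem{BCFM15}
R. Bousso, H. Casini, Z. Fisher and J. Maldacena.
Entropy on a null surface for interacting quantum field theories and the Bousso bound.
{\em Phys. Rev. D}, 91:084030, 2015. arXiv:1406.4545.

\bibitem{BGL93}
R. Brunetti, D. Guido and R. Longo.
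Modular structure and duality in conformal quantum field theory.
{\em Comm. Math. Phys.}, 156:201--219, 1993.

\bibitem{Buchholz77}
D. Buchholz.
Collision theory for massless bosons.
{\em Comm. Math. Phys.}, 52:147--173, 1977.

\bibitem{Buchholz90}
D. Buchholz.
Harmonic analysis of local operators.
{\em Comm. Math. Phys.}, 129:631--641, 1990.

\bibitem{BDL07}
D. Buchholz, C. D'Antoni and R. Longo.
Nuclearity and thermal states in conformal field theory.
{\em Comm. Math. Phys.}, 270:267--293, 2007. arXiv:math-ph/0603083.

\bibitem{CaronHuot17}
S. Caron-Huot.
Analyticity in spin in conformal theories.
{\em JHEP}, 09:078, 2017.

\bibitem{CTT17}
H. Casini, E. Test\'e and G. Torroba.
Modular Hamiltonians on the null plane and the Markov property of the vacuum state.
{\em J. Phys. A}, 50:364001, 2017. arXiv:1703.10656.

\bibitem{Driessler77}
W. Driessler.
On the structure of fields and algebras on null planes. I, II.
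{\em Acta Phys. Austriaca}, 46:63--96 and 163--196, 1977.

\bibitem{HKT17}
T. Hartman, S. Kundu and A. Tajdini.
Averaged null energy condition from causality.
{\em JHEP}, 07:066, 2017. arXiv:1610.05308.

\bibitem{LS21}
G. Lechner and C. Scotford.
Deformations of half-sided modular inclusions and non-local chiral field theories.
arXiv:2111.03172.

\bibitem{MZ13}
J. Maldacena and A. Zhiboedov.
Constraining conformal field theories with a higher spin symmetry.
{\em J. Phys. A}, 46:214011, 2013.

\bibitem{MTW22}
V. Morinelli, Y. Tanimoto and B. Wegener.
Modular operator for null plane algebras in free fields.
{\em Comm. Math. Phys.}, 395:331--363, 2022. arXiv:2107.00039.

\bibitem{SS72}
S. Schlieder and E. Seiler.
Remarks on the null plane development of a relativistic quantum field theory.
{\em Comm. Math. Phys.}, 25:62--72, 1972.

\bibitem{Schroer02}
B. Schroer.
Lightfront holography and area density of entropy associated with localization on
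wedge-horizons.
arXiv:hep-th/0208113.

\bibitem{TakesakiII}
M. Takesaki.
{\em Theory of operator algebras. II}.
Springer-Verlag, Berlin, 2003.

\bibitem{Tanimoto14}
Y. Tanimoto.
Massless Wigner particles in conformal field theory are free.
{\em Forum Math. Sigma}, 2:e21, 2014. arXiv:1310.4744.

\bibitem{Wall12}
A. C. Wall.
A proof of the generalized second law for rapidly changing fields and arbitrary horizon
slices.
{\em Phys. Rev. D}, 85:104049, 2012. arXiv:1105.3445.

\bibitem{Wiesbrock93}
H.-W. Wiesbrock.
Half-sided modular inclusions of von-Neumann-algebras.
{\em Comm. Math. Phys.}, 157:83--92, 1993.

\end{thebibliography}
\end{document}
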